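\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ee}{\varepsilon}

\title{Polynomial normal forms and Lipschitz conjugacies for bifurcations of maps of any finite codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Glendinning and Simpson proved that the four elementary bifurcations of one-dimensional maps are differentiably conjugate to polynomial normal forms, one basin and one parameter value at a time. We obtain such normal forms for every bifurcation of a fixed point of finite multiplicity $n$, with any number of parameters, assuming $2n-1$ derivatives. Besides differentiable conjugacies of optimal class on the basins, there is a single conjugacy on a fixed neighbourhood which is bi-Lipschitz uniformly in the parameters. The number of derivatives cannot be lowered, and bi-Lipschitz cannot be replaced by $C^1$. We also determine exactly for which $n$ the conjugacy can always be made continuous in the parameters.
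\end{abstract}

\section{Introduction}
\label{sect:intro}

A normal form is only as informative as the equivalence that ties it to the original map. For saddle-node, transcritical, pitchfork and period-doubling bifurcations, Glendinning and Simpson \cite{GS} replaced the usual topological equivalence by a differentiable one. They added terms to the textbook normal forms, matched the multipliers of the periodic orbits (the \textbf{skeleton}), and obtained a $C^{r-1}$ conjugacy on each basin of attraction or repulsion. The family is assumed to be $C^r$, with $r\ge4$ for the first two bifurcations and $r\ge7$ for the other two, and at the bifurcation value the conjugacy is $C^1$. Each basin and each parameter value has its own conjugacy, and no bound is given on these as the bifurcation is approached.

One would like a theorem that covers degenerate bifurcations too, needs no spare derivatives, and gives \textbf{one conjugacy} on a whole neighbourhood, with \textbf{uniform bounds}. We prove such a theorem here. If the bifurcating fixed point has multiplier $\eta=\pm1$ and multiplicity $n$, the normal form is
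\begin{equation}\label{eq:nf}
g(y,\nu,a)=\eta\Big(y+\sum_{j\in S}\nu_jy^j+\sigma y^n\Big)+ay^{2n-1},\qquad \sigma=\pm1,
\end{equation}
with $S$ as in Table~\ref{table:1}. It has one free coefficient for each periodic orbit that can appear. For $C^r$ maps with $r\ge 2n-1$ we find coefficients depending continuously on the parameters, $C^r$ conjugacies on the basins of hyperbolic orbits, and a uniformly bi-Lipschitz conjugacy on a fixed neighbourhood. The latter can always be chosen continuous in the parameters if and only if $n\le n_*$. For the elementary bifurcations the conditions $r\ge4$ and $r\ge7$ become $r\ge3$ and $r\ge5$, and these are optimal.

\begin{table}[ht]
\centering\small
\begin{tabular}{||c||l|l|c|l||}
\hline\hline
Type & Condition & $S$ & $n_*$ & Simplest cases\\
\hline\hline
A & $\eta=1$ & $0,1,\dots,n-2$ & 3 & saddle-node, cusp\\
\hline
B & $\eta=1$, origin always fixed & $1,2,\dots,n-1$ & 4 & transcritical, pitchfork\\
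\hline
C & $\eta=-1$ ($n$ is odd) & $1,3,\dots,n-2$ & 7 & period-doubling\\
\hline\hline
\end{tabular}
\caption{The three types of normal form \eqref{eq:nf}, and the largest multiplicity $n_*$ for which a conjugacy continuous in the parameters always exists.}
\label{table:1}
\end{table}

Several earlier results are close to ours. For analytic and $C^\infty$ vector fields the analogue of \eqref{eq:nf} is Kostov's versal deformation \cite{Kostov,KR}. For analytic maps the corresponding model is in general only a formal one \cite{MRR,Ribon}. We borrow from that theory the idea of comparing a map with its model modulo the square of the fixed point equation. For the generic smooth saddle-node, Il'yashenko and Yakovenko \cite{IY1,IY2} constructed normalising charts on sectors of the phase-parameter plane and found the functional modulus which prevents them from being glued. Newhouse, Palis and Takens \cite{NPT} discovered that conjugacies continuous in a parameter are rigid at a saddle-node, and Roussarie \cite{Roussarie} obtained topological moduli at multiplicity four. Our negative results on conjugacies adapt these mechanisms. Single non-hyperbolic germs of finite smoothness are treated by Eynard-Bontemps and Navas \cite{EN}.

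For one pair of smooth maps with corresponding hyperbolic fixed points of equal multipliers, a bi-Lipschitz conjugacy is easy to find. The difficulty is to keep control of it while fixed points collide and disappear in an arbitrary pattern. With only $2n-1$ derivatives, the vanished fixed points cannot be followed into the complex plane. We keep the four steps of \cite{GS}, with new content, and add two more:
\begin{itemize}
\item the \textbf{skeleton} is enlarged to $n$ real \emph{nodes}, which move continuously whether or not they are periodic points;
\item the \textbf{normal form skeleton} is described by scaling estimates;
\item \textbf{multiplier equivalence} becomes Hermite interpolation at the nodes;
\item \textbf{differentiable conjugacies} are obtained on the basins;
\item a \textbf{single conjugacy} is built by comparing both maps with flows; and
\item its \textbf{dependence on the parameters} is analysed.
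\end{itemize}

The conjugacy results that we need are collected in \S\ref{sect:basics}, and the bifurcation theorems are stated in \S\ref{sect:results}. The main theorem is proved in \S\ref{sect:general} and specialised to the elementary bifurcations in \S\ref{sect:elementary}. The examples showing that it is sharp are in \S\ref{sect:sharp}, and \S\ref{sect:conc} says what remains open.

\section{Lipschitz versus differentiable conjugacies}
\label{sect:basics}

Throughout, $C$ denotes positive constants which may change from line to line but depend on neither the point nor the parameter. The flow of a vector field $X$ is $\Phi_X^t$. We put $q=1$ for increasing maps and $q=2$ for decreasing maps. A periodic point of $f$ has \emph{multiplicity} $m$ if $f^q-\id$ vanishes there to order exactly $m$. Thus $m=1$ means hyperbolic.

\begin{definition}
A \emph{conjugacy} from $f$ to $g$ on a set $N\subset\R$ is an increasing homeomorphism $h$ of $N$ onto its image such that $h\circ f=g\circ h$ on $N\cap f^{-1}(N)$. It is $C^s$, or \emph{bi-Lipschitz}, if both $h$ and $h^{-1}$ are $C^s$, or Lipschitz.
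\end{definition}

\begin{theorem}[Sternberg \cite{Sternberg}; see \cite{Navas,Yoccoz} for this form]\label{thm:sternberg}
A germ of a $C^r$ diffeomorphism of $\R$, $2\le r\le\infty$, at a hyperbolic fixed point is $C^r$-conjugate to its linear part.
\end{theorem}

At a non-hyperbolic point some derivatives are lost. Define
\begin{equation}\label{eq:s}
s(r,m)=\begin{cases} r-m+1 & \text{if } r\ge 2m,\\ m-1 & \text{if } r=2m-1.\end{cases}
\end{equation}

\begin{theorem}\label{thm:parabolic}
Let $g$ be a $C^\infty$ germ with a fixed point of multiplicity $m\ge2$ at $0$, and suppose that $g$ is odd if it is decreasing. If $f$ is $C^r$, $2m-1\le r\le\infty$, and $f-g=o(x^{2m-1})$, then there is a $C^{s(r,m)}$ conjugacy from $f$ to $g$ on a neighbourhood of $0$, fixing $0$.
\end{theorem}

For increasing germs the case $r=\infty$ is due to Takens \cite{Takens}. Theorems B and C of \cite{EN} give the class $C^{m-1}$ when $r=2m-1$ and $C^{r-m}$ when $r\ge2m$. Appendix~\ref{app} proves Theorem~\ref{thm:parabolic}, which gains one derivative in the latter case, and shows that no more can be gained.

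To go beyond a single basin we compare a map $w=\id+F$ with the vector field
\[
X_F=F\,\ell(F'),\qquad \ell(u)=\frac{\log(1+u)}{u}=\int_0^1\frac{dt}{1+tu}.
\]
An \emph{Abel function} for $w$ is a solution of $A\circ w=A+1$.

\begin{theorem}[Szekeres \cite{Szekeres}; see \cite{Navas,Yoccoz}]\label{thm:szekeres}
Let $w$ be an increasing $C^r$ diffeomorphism of $[z,z')$, $r\ge2$, whose only fixed point is $z$. Then $w=\Phi^1_\xi$ for a vector field $\xi$ which is $C^1$ on $[z,z')$ and $C^{r-1}$ on $(z,z')$.
\end{theorem}

The same holds to the left of $z$. Since $F(x)=\xi(x)\int_0^1(\Phi_\xi^t)'(x)\,dt$, we have $\xi/X_F\to1$ at $z$. As $(w^k)'=\xi\circ w^k/\xi$, it follows that
\begin{equation}\label{eq:canonical}
\frac1{\xi(x)}=\lim\frac{(w^k)'(x)}{X_F(w^k(x))},
\end{equation}
where $k\to+\infty$ or $k\to-\infty$, whichever makes $w^k(x)\to z$. We call a primitive of $1/\xi$ a \emph{canonical} Abel function at $z$. By \eqref{eq:canonical}, any $C^1$ Abel function with $X_FA'\to1$ at $z$ is canonical.

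The fields $\xi$ of neighbouring fixed points usually disagree. The next lemma conjugates $w$ to the time-one map of $X_F$ across all its fixed points at once, at the price of differentiability at those points.

\begin{lemma}\label{le:flow}
Let $F:\R\to\R$ be $C^r$, $r\ge2$, with a finite zero set $Z$ and with $|F|\le1$, $|F'|\le\frac12$, $|F''|\le C_0$. Put $w=\id+F$ and $X=X_F$, and let $T$ be a primitive of $1/X$ on $\R\setminus Z$. Given $p\in\R$, let $I(x)$ be the smallest closed interval containing $x$ and $p\pm2|F(p)|$. There is a $C^r$ function $\psi$ on $\R\setminus Z$, determined by $F$ and $p$, with the following properties.
\begin{enumerate}
\item[(a)] $T+\psi$ is an Abel function. The map $H_F(x)=\Phi_X^{\psi(x)}(x)$, extended by the identity on $Z$, is continuous, is $C^r$ off $Z$, and satisfies $H_F\circ w=\Phi^1_X\circ H_F$.
\item[(b)] If $x\notin Z$ and $|I(x)|\le1$, then $|\psi|+|X\psi'|+|H_F'-1|\le C|I(x)|$ at $x$, where $C$ depends only on $C_0$.
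\item[(c)] If $p\in Z$, then $T+\psi$ is canonical at $p$ on both sides of $p$.
\item[(d)] Let $F$ (in the $C^1$ topology, with $C_0$ fixed) and $p$ depend continuously on $\mu$, and let $x\notin Z_{\mu_1}$. Suppose that each finite endpoint $z$ of the component of $\R\setminus Z_{\mu_1}$ containing $x$ either equals $p(\mu_1)$ or \emph{persists}, meaning that $\operatorname{dist}(z,Z_\mu)\to0$ as $\mu\to\mu_1$. Then $\psi(x)$ and $H_F(x)$ are continuous in $\mu$ at $\mu_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e=T\circ w-T-1$. For $0\le t\le1$, Taylor's theorem gives
\[
X(x+tF(x))=X(x)\,(1+tF'(x))\exp O(|F(x)|).
\]
Integrating the reciprocal over $t$, and also taking $t=1$, we find
\begin{equation}\label{eq:e}
|e|+|Xe'|\le C|F|,\qquad \frac{w'X}{X\circ w}=\exp O(|F|).
\end{equation}
Fix a smooth $\beta:\R\to[0,1]$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$, and put $\chi(x)=\beta\big((p-x)/F(x)\big)$. Then $|X\chi'|\le C$. With $x_i=w^i(x)$, define
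\begin{equation}\label{eq:psi}
\psi(x)=\sum_{i\ge0}(\chi e)(x_i)-\sum_{i<0}\big((1-\chi)e\big)(x_i).
\end{equation}
A term is non-zero only if $x_i$ lies between $x$ and $p$, or $|x_i-p|<|F(x_i)|$. In the second case $|x_i-p|\le2|F(p)|$. So only points $x_i\in I(x)$ contribute. The orbit is monotonic with steps $|F(x_i)|$, so the sum of $|F(x_i)|$ over these points is at most $2|I(x)|$.

By \eqref{eq:e}, $|(w^i)'(x)X(x)|\le \exp(C|I(x)|)\,|X(x_i)|$ at the contributing points. Hence \eqref{eq:psi} and its derivative converge locally uniformly, $|\psi|\le C|I(x)|$, and $|X\psi'|\le C|I(x)|$ if $|I(x)|\le1$. Also $\psi-\psi\circ w=e$, so $T+\psi$ is an Abel function.

To see that $\psi$ is $C^r$, consider the first sum. If the forward orbit is unbounded, the sum is locally finite. If it converges to $z\in Z$, then $\chi$ is identically $0$ or identically $1$ near $z$ on that side. The sum is then locally finite, or differs by a locally finite sum from
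\[
\sum_{i\ge0}e(x_i)=\lim_{k\to\infty}\big(T(x_k)-k\big)-T(x).
\]
By \eqref{eq:canonical} this has derivative $1/\xi-1/X$, which is $C^{r-1}$. The second sum is treated in the same way. If $p\in Z$, then $\chi$ is constant on each interval of $\R\setminus Z$ adjacent to $p$, and the same calculation gives (c).

The assertions about $H_F$ follow from $T\circ H_F=T+\psi$, from $|H_F-\id|\le C|X|$ locally, and from $H_F'=(1+X\psi')\,X\circ H_F/X$.

For (d), each term of \eqref{eq:psi} is continuous at $\mu_1$, so it suffices to control the tail of (say) the first sum. If the orbit for $\mu_1$ is unbounded, only a bounded number of terms contribute for nearby $\mu$. Otherwise it converges to an endpoint $z$. Given $\ee>0$, fix $k$ with $|x_k-z|<\ee$. For $\mu$ near $\mu_1$ all contributing points $x_i$ with $i\ge k$ are within $2\ee$ of $z$. If $z$ persists, this is because an orbit cannot cross a fixed point. If $z=p(\mu_1)$, it is because these points lie in $I(x_k)$. The tail is therefore $O(\ee)$.
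\end{proof}

We shall apply the lemma to families $F_\mu$ defined only near a point where $F_0=F_0'=0$. To do so we replace $F_\mu$ by $F_\mu\circ\vartheta$, where $\vartheta$ is a smooth diffeomorphism of $\R$ onto a small neighbourhood of that point, equal to the identity near the point, with $0<\vartheta'\le1$ and $\vartheta''$ bounded.

Finally, we use two standard results. A set-valued map $\mathcal K$ is \emph{lower semicontinuous} if, whenever $\mu_i\to\mu_*$, each point of $\mathcal K(\mu_*)$ is a limit of points of $\mathcal K(\mu_i)$.

\begin{theorem}[Michael \cite{Michael}]\label{thm:michael}
A lower semicontinuous map from a metric space to the non-empty closed convex subsets of $\R^n$ has a continuous selection.
\end{theorem}

\begin{theorem}[Malgrange \cite{Malgrange}]\label{thm:malgrange}
Let $W(x,\lambda)$ and $D(x,\lambda)$ be $C^\infty$ germs at the origin of $\R\times\R^l$, where $D(x,0)$ vanishes to order exactly $k$ at $x=0$. Then $W=DV+\sum_{j<k}c_j(\lambda)x^j$ for some $C^\infty$ germs $V$ and $c_j$.
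\end{theorem}

\section{Bifurcation Theorems}
\label{sect:results}

Let $f_\mu(x)=f(x,\mu)$ be defined near the origin of $\R\times\R^l$. We call $f$ a \emph{continuous family of $C^r$ maps} if its derivatives with respect to $x$ up to order $r$ exist and are continuous in $(x,\mu)$. Suppose that
\begin{equation}\label{eq:hyp}
f_0(0)=0,\qquad f_0'(0)=\eta=\pm1,\qquad f_0^q(x)=x+cx^n+o(x^n),\quad c\ne0,\quad n\ge2.
\end{equation}
No transversality condition is imposed. Put $\sigma=\operatorname{sign}c$ and $\kappa=(|c|/q)^{1/(n-1)}$. We use the normal form of type A if $\eta=1$ and of type C if $\eta=-1$. If $\eta=1$ and $f(0,\mu)\equiv0$, type B may be used instead. Basins are understood to include the periodic orbit itself.

\begin{theorem}[Bifurcations of finite multiplicity]\label{thm:main}
Let $f$ be a continuous family of $C^r$ maps satisfying \eqref{eq:hyp}, where $2n-1\le r\le\infty$. There exist intervals $N$ and $M$ about $0$, a neighbourhood $U$ of $\mu=0$, and continuous functions $\nu(\mu)$ and $a(\mu)$ with $\nu(0)=0$, such that the following hold with $g_\mu=g(\cdot,\nu(\mu),a(\mu))$.
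\begin{enumerate}
\item[(i)] For each $\mu\in U$ there is a conjugacy $h_\mu$ from $f_\mu$ to $g_\mu$ on the whole of $N$, with $h_\mu(N)\supset M$. Away from the periodic points, of which there are at most $n$, it is $C^r$ and $\kappa/2\le h_\mu'\le2\kappa$. Moreover $h_\mu(x)\to0$ and $h'_\mu(x)\to\kappa$ as $(x,\mu)\to(0,0)$.
\item[(ii)] For each $\mu\in U$ and each periodic orbit of $f_\mu$ in $N$, of multiplicity $m$, there is a $C^{s(r,m)}$ conjugacy from $f_\mu$ to $g_\mu$ on a neighbourhood of its basin of attraction in $N$. The same is true for its basin of repulsion. In particular these conjugacies are $C^r$ for hyperbolic orbits. For $\mu=0$ there is a $C^{s(r,n)}$ conjugacy on $N$.
\item[(iii)] If $n\le n_*$, then $h_\mu(x)$ can be chosen continuous in $(x,\mu)$.
\item[(iv)] If $f$ is $C^\infty$ in $(x,\mu)$, then all of this holds with $\nu$ and $a$ of class $C^\infty$.
\end{enumerate}
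\end{theorem}

The normal forms of \cite{GS} are recovered as follows.

\begin{corollary}[Elementary bifurcations]\label{cor:elem}
Let $\mu\in\R$, and let $f$ be $C^r$ in $(x,\mu)$ with $f(0,0)=0$. Suppose that one row of the following table holds at $(0,0)$, with $f(0,\mu)\equiv0$ in the last three rows.
\[
\begin{array}{lll}
f_x=1,\ f_{xx}<0,\ f_\mu>0, & r\ge3: & y+\nu-y^2+ay^3,\\
f_x=1,\ f_{xx}<0,\ f_{x\mu}>0, & r\ge3: & y+\nu y-y^2+ay^3,\\
f_x=1,\ f_{xx}=0,\ f_{xxx}<0,\ f_{x\mu}>0, & r\ge5: & y+\nu y-y^3+ay^5+b\nu y^2,\\
f_x=-1,\ 3f_{xx}^2+2f_{xxx}>0,\ f_{x\mu}<0, & r\ge5: & -y-\nu y+y^3+ay^5.
\end{array}
\]
Then (i) and (ii) hold for the normal form shown, with $h_\mu(x)$ continuous in $(x,\mu)$. The coefficients $\nu$, $a$, $b$ are continuous in $\mu$, and $C^\infty$ if $r=\infty$. Also $\nu(0)=0$, and $\nu'(0)$ exists and is positive.
\end{corollary}

The exponent in (ii) is optimal by Appendix~\ref{app}. The other restrictions in Theorem~\ref{thm:main} are necessary too.

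\begin{theorem}[Sharpness]\label{thm:sharp}
Fix a type and a multiplicity $n$. Among the families of that type satisfying \eqref{eq:hyp} there are the following examples.
\begin{enumerate}
\item[(a)] A $C^{2n-2}$ family, with Lipschitz derivatives of order $2n-2$, for which no continuous $\nu(\mu)$ and $a(\mu)$ with $\nu(0)=0$ give $f_\mu$ and $g_\mu$ the same multipliers at their periodic points near $0$.
\item[(b)] A $C^\infty$ family and parameters $\mu_i\to0$ such that no conjugacy from $f_{\mu_i}$ to a real-analytic diffeomorphism, on an interval containing the periodic points near $0$, has a finite non-zero derivative at each of these points.
\item[(c)] If $n>n_*$, a $C^\infty$ family for which there are no continuous $\nu(\mu)$ and $a(\mu)$ with $\nu(0)=0$ admitting conjugacies $h_\mu(x)$ from $f_\mu$ to $g_\mu$ that are continuous in $(x,\mu)$ near $(0,0)$ and satisfy $h_0(0)=0$.
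\end{enumerate}
\end{theorem}

\section{The general bifurcation}
\label{sect:general}

Here we prove Theorem~\ref{thm:main}. The set $U$ is a closed ball, which is shrunk whenever necessary.

If $g(x)=\eta(x+bx^m)+O(x^{m+1})$, the homological operator $\mathcal Lu=u\circ g-g'u$ has leading terms
\begin{equation}\label{eq:L}
\mathcal Lx^j=\begin{cases}\eta b(j-m)x^{j+m-1}+\cdots & \text{if $\eta=1$ or $j$ is odd},\\ 2x^j+\cdots & \text{if $\eta=-1$ and $j$ is even}.\end{cases}
\end{equation}
We first apply the usual Poincar\'e--Dulac procedure to $f_0$. If $\eta=-1$, we remove the even terms, which shows that $n$ is odd. We then scale by $\kappa$ and use \eqref{eq:L} to remove the terms of degree strictly between $n$ and $2n-1$. After this polynomial change of coordinate, which is independent of $\mu$ and has derivative $\kappa$ at $0$, we may assume that $\kappa=1$ and
\begin{equation}\label{eq:prenormal}
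f_0(x)=g(x,0,a_0)+o(x^{2n-1}).
\end{equation}

\subsection{Step 1: the extended skeleton}

Put $F_\mu=f_\mu^q-\id$. There are a compact interval $J_0$ about $0$ and $\gamma>0$ such that $|F_\mu^{(n)}|\ge n!\,\gamma$ on $J_0$ for $\mu\in U$. So $F_\mu$ has at most $n$ zeros in $J_0$, counted with multiplicity, and they tend to $0$ with $\mu$. We need a form of the classical sublevel set estimate with an exact constant.

\begin{lemma}\label{le:sublevel}
If $F$ is $C^m$ on a compact interval $J$ and $|F^{(m)}|\ge m!\,\gamma>0$, then there are $t_1,\dots,t_m\in J$ with $|F(x)|\ge\gamma\prod_j|x-t_j|$ on $J$.
\end{lemma}

\begin{proof}
The case $m=0$ is trivial. Otherwise let $t_1$ minimise $|F|$. Either $F(t_1)=0$ or $F$ has constant sign, and in both cases
\[
|F(x)|\ge|F(x)-F(t_1)|=|x-t_1|\,|F_1(x)|,\qquad F_1(x)=\int_0^1F'(t_1+u(x-t_1))\,du.
\]
Since $F^{(m)}$ has constant sign, $|F_1^{(m-1)}|\ge(m-1)!\,\gamma$. Now use induction.
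\end{proof}

These points may jump as $F$ varies. Giving up a factor of two removes the jumps.

\begin{lemma}\label{le:nodes}
There are continuous real functions $t_1(\mu),\dots,t_n(\mu)$, vanishing at $\mu=0$, such that $Q_\mu(x)=\prod_j(x-t_j(\mu))$ satisfies $\frac\gamma2|Q_\mu|\le|F_\mu|$ on $J_0$.
\end{lemma}

\begin{proof}
Let $\mathcal K(\mu)$ be the set of real monic polynomials $P$ of degree $n$ such that $\beta|P|\le|F_\mu|$ on $J_0$ for some $\beta>\gamma/2$. It is convex, and it is non-empty by Lemma~\ref{le:sublevel}. We claim that $\mathcal K$ is lower semicontinuous.

Let $\mu_i\to\mu_*$, let $P\in\mathcal K(\mu_*)$ with constant $\beta$, and fix $\beta'\in(\gamma/2,\beta)$. Let $z_k$ be the zeros of $F_{\mu_*}$ and $m_k$ their multiplicities. Then $P=P_*\prod_k(x-z_k)^{m_k}$ with $P_*$ a monic polynomial. Writing $P_k=P/(x-z_k)^{m_k}$, we have $\beta|P_k(z_k)|\le|F_{\mu_*}^{(m_k)}(z_k)|/m_k!\ne0$. So the $z_k$ have disjoint compact interval neighbourhoods $J_k$ with
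\begin{equation}\label{eq:strict}
\beta'\max_{J_k}|P_k|<\min_{J_k}|F_{\mu_*}^{(m_k)}|/m_k!\,.
\end{equation}
For large $i$, Lemma~\ref{le:sublevel} gives monic polynomials $Q_{k,i}$ of degree $m_k$, with roots in $J_k$, such that
\[
|F_{\mu_i}|\ge|Q_{k,i}|\,\min_{J_k}|F_{\mu_i}^{(m_k)}|/m_k!\qquad\text{on } J_k.
\]
Any limit of $Q_{k,i}$ as $i\to\infty$ is $O(|x-z_k|^{m_k})$, and so equals $(x-z_k)^{m_k}$. Hence $\tilde P_i=P_*\prod_kQ_{k,i}\to P$. For large $i$ we have $\beta'|\tilde P_i|\le|F_{\mu_i}|$ on each $J_k$, by \eqref{eq:strict}. The same inequality holds on the rest of $J_0$, where $|F_{\mu_*}|-\beta'|P|$ has a positive lower bound. This proves the claim.

The closures $\overline{\mathcal K(\mu)}$ are then lower semicontinuous too, and Theorem~\ref{thm:michael} gives a continuous choice of monic $P_\mu$ with $\frac\gamma2|P_\mu|\le|F_\mu|$. Necessarily $P_0=x^n$. Let the $t_j(\mu)$ be the real parts of the roots of $P_\mu$, in increasing order. They are continuous, and $|Q_\mu|\le|P_\mu|$ on $\R$.
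\end{proof}

We call the $t_j$ \emph{nodes}. A periodic point of multiplicity $m$ occurs at least $m$ times among them.

\subsection{Step 2: the skeleton of the normal form}

For the normal form \eqref{eq:nf} put
\[
G=g^q-\id,\qquad \rho=\max_{j\in S}|\nu_j|^{1/(n-j)},\qquad d(y)=\rho+|y|.
\]

\begin{lemma}\label{le:scale}
There is $R\ge1$ such that the following hold on $J=[-\delta,\delta]$, for all small $\delta>0$ and all $(\nu,a)$ close enough to $(0,a_0)$.
\begin{enumerate}
\item[(a)] $|G|\le Cd^n$ and $|G'|\le Cd^{n-1}$.
\item[(b)] $\sigma G(y)/y^n\ge\frac12$ if $|y|>R\rho$.
\item[(c)] If $\rho>0$, the zeros of $G$ have multiplicity less than $n$, and
\[
\int_{-R\rho}^{R\rho}|G|^{-\alpha}\le C_\alpha\,\rho^{1-n\alpha}\qquad\text{for } 0<\alpha<\frac1{n-1}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma=\eta g-\id$. If $q=1$ then $G=\Gamma$. If $q=2$ then $g$ is odd, so $G=\Gamma+\Gamma\circ(\id+\Gamma)$ and $G/\Gamma$ is close to $2$. Parts (a) and (b) now follow from $|\nu_j|\le\rho^{n-j}$.

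For (c), the function $\Gamma_*(v)=\rho^{-n}\Gamma(\rho v)$ is $C^n$-close on $[-R,R]$ to the compact set of polynomials $\sigma v^n+\sum_{j\in S}b_jv^j$ with $\max|b_j|=1$. None of these has a zero of multiplicity $n$, because $S$ omits either $0$ or $n-1$. Thus $\max_{m<n}|\Gamma_*^{(m)}(v)|$ has a uniform positive lower bound. So $[-R,R]$ splits into a bounded number of intervals, on each of which one derivative of order $m<n$ is bounded away from zero. If $m\ge1$, Lemma~\ref{le:sublevel} gives $|\Gamma_*(v)|\ge C^{-1}\min_j|v-t_j|^m$ there, for some $m$ points $t_j$. Hence $\int_{-R}^R|\Gamma_*|^{-\alpha}\le C_\alpha$, and rescaling gives (c).
\end{proof}

\subsection{Step 3: multiplier equivalence}

For $W\in C^{2n-1}(J_0)$ let $\Pi_\mu W$ be the Hermite interpolation polynomial, of degree less than $2n$, at the points $t_1,t_1,\dots,t_n,t_n$. In Newton's form its coefficients are divided differences of order at most $2n-1$, which are integrals of derivatives of $W$ over simplices. So $\Pi_\mu W$ is continuous in $(\mu,W)$. Also $\Pi_0W$ is the Taylor polynomial of $W$ at $0$.

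We look for a polynomial $\phi(x)=x+\sum_{j\in S'}u_jx^j$ and coefficients $\nu$, $a$ such that
\begin{equation}\label{eq:match}
\Pi_\mu W=0,\qquad\text{where } W=\phi\circ f_\mu-g(\cdot,\nu,a)\circ\phi.
\end{equation}
In type B we temporarily allow a constant term $\nu_0$ in $g$. This is a system of $2n$ polynomial equations in $(u,\nu,a)$ whose coefficients are continuous in $\mu$. By \eqref{eq:prenormal} it holds for $\mu=0$ at $(0,0,a_0)$. The partial derivatives there with respect to $u_j$, $\nu_j$ and $a$ are $\Pi_0\mathcal Lx^j$, $-\eta x^j$ and $-x^{2n-1}$. We choose $S'$ as below and read off the lowest degrees of these polynomials from \eqref{eq:L}.
\[
\begin{array}{c|l|l|l}
\text{Type} & S' & \text{degrees from } u & \text{degrees from }\nu\\ \hline
\text{A} & 0,\dots,n-1 & n-1,\dots,2n-2 & 0,\dots,n-2\\ \hline
\text{B} & 1,\dots,n-1 & n,\dots,2n-2 & 0,\dots,n-1\\ \hline
\text{C} & 0,2,\dots,2n-2 & 0,2,\dots,2n-2 & 1,3,\dots,n-2\\
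 & \text{and } 1,3,\dots,n-2 & \text{and } n,n+2,\dots,2n-3 &
\end{array}
\]
Together with the degree $2n-1$ from $a$, each of $0,\dots,2n-1$ occurs exactly once. The Jacobian is therefore triangular after reordering, and invertible. The Implicit Function Theorem with a continuous parameter gives a continuous solution $\phi_\mu$, $\nu(\mu)$, $a(\mu)$ with $\phi_0=\id$. In type B the origin is a node, so $\nu_0=-W(0)=0$, as required.

The function $W$ vanishes at the $2n$ interpolation points. For a given $x$, omit one copy of the node farthest from $x$ and apply the interpolation error formula to the other $2n-1$ points. Apply the same formula to $W'$, which is $C^n$ and vanishes at $t_1,\dots,t_n$. This gives
\begin{equation}\label{eq:W}
|W|\le \frac{CQ_\mu^2}{\max_j|x-t_j|}\le C|Q_\mu|^{2-1/n}\le C|F_\mu|^{2-1/n},\qquad |W'|\le C|Q_\mu|\le C|F_\mu|.
\end{equation}

We now drop $\mu$ from the notation and put $\hat f=\phi\circ f\circ\phi^{-1}$ and $\hat F=\hat f^q-\id$. Then $(\hat f-g)\circ\phi=W$, and $\hat F\circ\phi/F$ is close to $1$. If $q=2$ we also use
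\[
\hat f^2-g^2=(\hat f-g)\circ\hat f+(g\circ\hat f-g\circ g),\qquad |\hat F\circ\hat f|=|\hat f\circ\hat f^2-\hat f|\le C|\hat F|.
\]
In either case \eqref{eq:W} yields
\begin{equation}\label{eq:close}
|\hat F-G|\le C|\hat F|^{2-1/n},\qquad |\hat F'-G'|\le C|\hat F|.
\end{equation}
We fix $\delta$, and shrink $U$, so that Lemma~\ref{le:scale} applies and so that $d\le\frac13$ and $\frac12\le G/\hat F\le2$ on $J$. Then $\hat F$ and $G$ have the same zero set $Z\subset[-R\rho,R\rho]$, with the same multiplicities, and the same signs. Moreover $G/\hat F\to1$ as $(y,\mu)\to0$. In types B and C we have $0\in Z$ and $\hat f(0)=g(0)=0$.

\subsection{Step 4: differentiable conjugacies}

Let $z\in Z$ have multiplicity $m$. The point $\phi^{-1}(z)$ occurs at least $2m$ times among the interpolation points, so $\hat f-g=o(|y-z|^{2m-1})$. If $z$ is a fixed point, Theorem~\ref{thm:sternberg} or Theorem~\ref{thm:parabolic} gives a $C^{s(r,m)}$ conjugacy $h$ near $z$. (In type C the fixed point is $0$, and $g$ is odd.) If $z$ has period two, we apply these theorems to $\hat f^2$ and $g^2$ at $z$, and define $h$ near $\hat f(z)$ as $g\circ h\circ\hat f^{-1}$.

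The basin of attraction consists of the orbit and some adjacent intervals. Each of these ends either at the boundary of the neighbourhood or at another point of $Z$. After replacing $h$ by $h\circ\hat f^{qk}$ with $k$ large, we may assume that $h$ is defined on the intervals of the first kind and near the orbit. An interval of the second kind is mapped diffeomorphically onto itself by both $\hat f^q$ and $g^q$, and $h$ extends over it by $h=g^{-qi}\circ h\circ\hat f^{qi}$. For basins of repulsion we use the inverse maps. For $\mu=0$ we take $N$ inside the domain of the local conjugacy.

This proves (ii). The coefficients will be adjusted in Step 5, but only for parameters with no periodic points.

\subsection{Step 5: a single conjugacy}

Put $X=X_{\hat F}$, $Y=X_G$ and $\omega=1/X-1/Y$. By \eqref{eq:close},
\begin{equation}\label{eq:omega}
|\omega|\le C\frac{|\hat F-G|}{G^2}+C\frac{|\hat F'-G'|}{|G|}\le C|G|^{-1/n}\qquad\text{on } J\setminus Z.
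\end{equation}
Parts (b) and (c) of Lemma~\ref{le:scale}, with $\alpha=1/n$, then give
\begin{equation}\label{eq:int}
\int_y^\delta|\omega|\le C\log\frac1{d(y)}\quad\text{if } y\ge-R\rho,\qquad
\int_{-\delta}^y|\omega|\le C\log\frac1{d(y)}\quad\text{if } y\le R\rho.
\end{equation}
We shall conjugate the two flows by a variable time shift $\tau$, which is a classical device (compare \cite{KR}). The shift will satisfy
\begin{equation}\label{eq:tau}
\tau'=\frac1X-\frac1{Y_\theta},\qquad |\tau|\le C\log\frac1d\qquad\text{on } J\setminus Z,
\end{equation}
where $Y_\theta=X_{(1+\theta)G}$, and $\theta(\mu)$ is a continuous function which vanishes whenever $Z\ne\emptyset$.

\medskip\noindent\emph{Parameters with periodic points.} Put $\theta=0$ and
\begin{equation}\label{eq:sign}
\tau(y)=\int_{\pm\delta}^y\omega,\quad\text{where $\pm$ is the sign of }
\begin{cases} y & \text{in types B and C},\\ \sigma G(y) & \text{in type A with $n$ odd},\\ y-\max Z & \text{in type A with $n$ even}.\end{cases}
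\end{equation}
The sign is constant on each component of $J\setminus Z$, and it is the sign of $y$ when $|y|>R\rho$. So \eqref{eq:tau} follows from \eqref{eq:int}.

\medskip\noindent\emph{Parameters without periodic points.} These occur only in type A with $n$ even, and then $\rho>0$. We choose $\theta$ so that the two flows take the same time to cross $J$. Let
\[
\Delta=\int_J\omega=O\Big(\log\frac1\rho\Big),\qquad \mathcal T=\int_J\frac1{|G|}\ge C^{-1}\rho^{1-n}.
\]
For $|\theta|\le\frac12$, the derivative $\partial_\theta(1/Y_\theta)$ lies between two positive constant multiples of $-1/G$. So there is a unique such $\theta$ with $\int_J(1/X-1/Y_\theta)=0$, and
\[
|\theta|\le C|\Delta|/\mathcal T\le C\rho\log(1/\rho).
\]
It is continuous on the open set of parameters under consideration. It tends to $0$ at every boundary point $\mu_1$ of this set: either $\rho(\mu_1)=0$, or else $\Delta$ stays bounded while $\mathcal T\to\infty$ by Fatou's lemma.

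Let $\tau$ be the primitive of $1/X-1/Y_\theta$ which vanishes at both ends of $J$. For $y\ge0$,
\[
\int_y^\delta\Big|\frac1Y-\frac1{Y_\theta}\Big|\le\frac{C|\Delta|}{\mathcal T}\int_y^\delta\frac1{|G|}\le C|\Delta|\,\frac{\rho}{d(y)}\le C\log\frac1{d(y)}.
\]
The middle inequality is trivial for $y\le R\rho$, and follows from Lemma~\ref{le:scale}(b) otherwise. The last holds because $u\log(1/u)$ increases on $(0,\frac13]$. Together with \eqref{eq:int}, and the same argument for $y\le0$, this gives \eqref{eq:tau}.

The scaling $y\mapsto(1+\theta)^{1/(n-1)}y$ turns $\id+(1+\theta)G$ into a map of the form \eqref{eq:nf}. Its coefficients are continuous in $\mu$, and they are our final $\nu$ and $a$.

\medskip\noindent\emph{The conjugacy.} For $(y,\mu)$ near the origin define $K(y)=\Phi_{Y_\theta}^{\tau(y)}(y)$ off $Z$, and $K=\id$ on $Z$. Lemma~\ref{le:scale}(a) gives $|Y_\theta|\le Cd^2$ and $|Y_\theta'|\le Cd$. Along a trajectory $1/d$ changes at a bounded rate, so by \eqref{eq:tau} we have $d\le2d(y)$ between $y$ and $K(y)$. Therefore
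\[
\frac{Y_\theta(K(y))}{Y_\theta(y)}=\exp O\Big(d\log\frac1d\Big),\qquad |K(y)-y|\le C|G|\log\frac1d\le C|G|^{1/2}.
\]
In particular $K$ is continuous. Off $Z$, \eqref{eq:tau} gives $K'=Y_\theta\circ K/X$. So $K$ is $C^r$ there and conjugates the flow of $X$ to that of $Y_\theta$. Since $Y_\theta/X\to1$, we also have $K'\to1$ as $(y,\mu)\to0$.

Take any continuous function $p(\mu)$ with $p(0)=0$, and apply Lemma~\ref{le:flow} to $\hat F$ and to $(1+\theta)G$. The lengths $|I(y)|$ tend to $0$ as $(y,\mu)\to0$. Hence
\begin{equation}\label{eq:hhat}
\hat h=H_{(1+\theta)G}^{-1}\circ K\circ H_{\hat F}
\end{equation}
is defined on a fixed neighbourhood of the origin and conjugates $\hat f^q$ to $\id+(1+\theta)G$. It fixes $Z$ and is $C^r$ off $Z$, and $\hat h\to0$ and $\hat h'\to1$ as $(y,\mu)\to0$.

In type C we keep $\hat h$ on $y\ge0$ and redefine it on $y<0$ as $g^{-1}\circ\hat h\circ\hat f$. Then $\hat h\circ\hat f=g\circ\hat h$ holds on $y<0$ by definition, and on $y\ge0$ because $g^{-1}\circ\hat h\circ\hat f^2=g\circ\hat h$. The other properties are unchanged. In all types $h_\mu=(1+\theta)^{1/(n-1)}\hat h\circ\phi$ satisfies (i), once $N$, $M$ and $U$ are small enough.

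\subsection{Step 6: dependence on the parameters}

Suppose that $n\le n_*$. The three factors in \eqref{eq:hhat} are uniformly bi-Lipschitz. So for (iii) it is enough to show that $H_{\hat F}(y)$, $H_{(1+\theta)G}(y)$ and $\tau(y)$ are continuous in $\mu$ at each $\mu_1$, for each fixed $y\notin Z_{\mu_1}$. In type C only $y>0$ is needed.

We first choose $p$. Consider the pairs $(z,\mu)$ for which $z$ is a multiple zero of $G_\mu$, requiring $z\ne0$ in type B and $z>0$ in type C. Let $\Sigma$ be the closure of this set. If $(z,\mu)\in\Sigma$, then $z$ is a multiple zero. If moreover $z=0$, Rolle's theorem shows that its multiplicity is at least $3$ in type B and at least $5$ in type C. Two points of $\Sigma$ with the same $\mu$ would therefore force at least $4$, $5$ or $9$ zeros in types A, B or C respectively, which is more than $n$.

So the compact set $\Sigma\cup\{(0,0)\}$ is the graph of a continuous function on a closed subset of $U$. Let $p$ be a continuous extension of it to $U$. Any relevant zero other than $p(\mu_1)$ is either simple or is the permanent zero at the origin, and so it persists. Lemma~\ref{le:flow}(d) now applies to both maps $H$.

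It remains to consider $\tau(y)$. If $\rho(\mu_1)=0$, then for nearby $\mu$ it is an integral from the nearer end of $J$ over an interval free of zeros, and so it is continuous. Continuity is also clear if $Z_{\mu_1}=\emptyset$. Otherwise $\rho(\mu_1)>0$, and for nearby $\mu$ the set $Z_\mu$ is non-empty and the sign in \eqref{eq:sign} is constant. (In type A with $n$ even we have $n=2$, and the zeros are simple by Lemma~\ref{le:scale}(c).) Now $\omega_\mu\to\omega_{\mu_1}$ almost everywhere. By \eqref{eq:omega} and Lemma~\ref{le:scale}, the $\omega_\mu$ are bounded in $L^{n\alpha}(J)$ for $\frac1n<\alpha<\frac1{n-1}$, and so are uniformly integrable. Hence they converge in $L^1(J)$, which proves (iii).

Finally suppose that $f$ is $C^\infty$. In Step 3, regard $W$ as a smooth function of $(x,\mu,u,\nu,a)$, and replace $\Pi_\mu W$ by a remainder of $W$ on division by $F_\mu^2$ (Theorem~\ref{thm:malgrange}). For $\mu=0$ this remainder is again the Taylor polynomial, so the Jacobian is unchanged. We obtain $C^\infty$ functions $u$, $\nu$, $a$ of $\mu$ for which $W=F_\mu^2V$ with $V$ smooth.

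Step 4 goes through as before. The first estimate in \eqref{eq:close} improves to $|\hat F-G|\le C\hat F^2$, so $\omega$ is bounded. In Step 5 we may therefore take $\theta=0$ and $\tau=\int_0^y\omega$ for all $\mu$. This $\tau$ is continuous by dominated convergence, and the rest of the proof is unchanged. This proves (iv). \qed

\section{The elementary bifurcations}
\label{sect:elementary}

We now prove Corollary~\ref{cor:elem}. Its four rows are of type A with $n=2$, type B with $n=2$, type B with $n=3$ and type C with $n=3$. In each case $\sigma=-1$, $r\ge2n-1$ and $n\le n_*$, so Theorem~\ref{thm:main} applies.

In the last three rows, equality of the multipliers at the origin gives $\nu=\eta f_x(0,\mu)-1$. For the saddle-node, $\nu$ is the maximum of $g-\id$ near $0$. Since $G/\hat F\to1$ and $\theta\to0$, it is asymptotic to $\kappa$ times the maximum of $f(\cdot,\mu)-\id$ in the original coordinate. Thus $\nu'(0)=-\frac12f_{xx}\,\partial f/\partial\mu$, evaluated at $(0,0)$.

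For the pitchfork the normal form is $y+\nu_1y+\nu_2y^2-y^3+ay^5$, and we must show that $b=\nu_2/\nu_1$ extends continuously to $\mu=0$. If $r=\infty$ it extends smoothly, because $\nu_2(0)=0$ and $\nu_1'(0)\ne0$.

For finite $r$, note that $f(x,\mu)-x=O(|\mu x|+|x|^3)$. By Lemma~\ref{le:nodes}, the monic cubic $|\mu|^{-3/2}Q_\mu(|\mu|^{1/2}v)$ is bounded on $|v|\le1$, so the nodes are $O(|\mu|^{1/2})$. By Rolle's theorem the $C^3$ function $W''$ has at least three zeros, counted with multiplicity, in the convex hull of the nodes. Hence $W''(0)=O(|\mu|^{3/2})$. Differentiating the definition of $W$ twice gives
\[
2\nu_2\,\phi'(0)^2=\phi'(0)f_{xx}(0,\mu)+\phi''(0)(1+\nu_1)\nu_1-W''(0).
\]
Here $\phi$ is continuous in $\mu$, and $f_{xx}(0,\mu)/\nu_1$ has a limit as $\mu\to0$. So $\nu_2/\nu_1$ has a limit. \qed

\section{Obstructions to stronger conjugacies}
\label{sect:sharp}

This section proves Theorem~\ref{thm:sharp}. In each example the parameter is $\mu=\nu\in\R^S$.

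\subsection{Fewer derivatives}

For a map with $n$ simple periodic points near $0$, let $\iota$ be the sum of $1/((f^q)'-1)$ over these points. For a normal form, $\iota=\frac1{2\pi i}\oint dy/G$, taken around a fixed small circle. So $\iota$ tends to a limit $\iota(a_0)$ as $(\nu,a)\to(0,a_0)$. For $\nu=0$ we have $G=q\sigma y^n+(q\eta a+\text{const})y^{2n-1}+\cdots$, and therefore $\iota(0)\ne\iota(1)$.

Choose a polynomial $\sigma v^n+\sum_{j\in S}b_jv^j$ with $n$ distinct real roots, all non-zero in type A, and put $\nu_j=b_j\ee^{n-j}$. For $a\in\{0,1\}$ and small $\ee>0$, the map $g(\cdot,\nu,a)$ has $n$ simple periodic points near $0$. Those other than $0$ lie in $\ee/L<|y|<L\ee$, for some constant $L$. Let
\[
f(x,\nu)=g(x,\nu,0)+x^{2n-1}B(\log|x|),
\]
where $B$ is smooth and periodic, and takes each of the values $0$ and $1$ on an interval of length $2\log L$. This family has the stated regularity. Along one sequence $\ee\to0$ it has the periodic points and multipliers of $g(\cdot,\nu,0)$, and along another those of $g(\cdot,\nu,1)$. So $\iota$ has no limit for $f$, and (a) follows.

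\subsection{A single differentiable conjugacy}

Let $z<z'$ be adjacent fixed points of an increasing map $w$, and let $A$ and $A_*$ be canonical Abel functions on $(z,z')$ at $z$ and $z'$ respectively. The \emph{transition map} $A_*\circ A^{-1}$, defined up to translations, is Mather's invariant (see \cite{Yoccoz}). It is analytic if $w$ is, because the canonical Abel functions then come from Koenigs or Fatou coordinates \cite{Milnor}.

Suppose that $w$ is analytic. Let $\zeta\ne\id$ be a smooth diffeomorphism supported in the interior of a fundamental interval $D\subset(z,z')$. On $D$, the canonical Abel functions of $w\circ\zeta$ are that of $w$ for the repelling end, and that of $w$ composed with $\zeta$ for the attracting end. The new transition map agrees with the old one on an open set but not everywhere. So it is not analytic.

Take distinct parameters $\nu^i\to0$ at which $g(\cdot,\nu^i,0)$ has adjacent periodic points $z<z'$ near $0$, with $z\ge0$ in type C. Define
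\begin{equation}\label{eq:bump}
f(\cdot,\nu)=g(\cdot,\nu,0)\circ\Big(\id+\sum_i\chi_i(\nu)\,b_i\Big).
\end{equation}
Here the $\chi_i$ are bump functions with disjoint supports avoiding $\nu=0$, and $\chi_i=1$ near $\nu^i$. Each $\id+b_i$ is a diffeomorphism $\zeta$ as above for $w=g^q(\cdot,\nu^i,0)$. If the $b_i$ decrease fast enough, then $f$ is $C^\infty$, is of the given type and satisfies \eqref{eq:hyp}. At $\nu^i$ we have $f^q=w\circ\zeta$ on $[z,z']$. So no conjugacy to an analytic diffeomorphism can preserve the canonical Abel functions at both $z$ and $z'$.

For (b), choose $z$ and $z'$ hyperbolic. A conjugacy $h$ with a finite non-zero derivative at one of these points preserves its multiplier $\lambda$. In linearising coordinates $h(\lambda x)=\lambda h(x)$, and iterating towards $0$ shows that $h$ is linear. So $h$ preserves the canonical Abel function $\log|x|/\log\lambda$, up to a constant. This cannot happen at both points, which proves (b).

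\subsection{Continuity in the parameters}

If $n>n_*$, we can choose the $\nu^i$ in \eqref{eq:bump} so that $z$ and $z'$ are both double roots of the polynomial $\eta g(\cdot,\nu^i,0)-\id$, and are positive in types B and C. The root $z$ can be removed along a path of parameters $\nu(\ee)$, $\ee\ge0$, starting at $\nu^i$: add $\ee$ to the factor $(y-z)^2$, or to $(y^2-z^2)^2$ in type C. The same is true of $z'$. It therefore suffices to show that a conjugacy $h_\ee$ which is continuous along such a path preserves the canonical Abel functions at $z$ when $\ee=0$. This is the rigidity phenomenon of \cite{NPT}, and Lemma~\ref{le:flow} gives a short proof of it.

The point $\tilde z=h_0(z)$ is semi-stable, hence non-hyperbolic. Apply the lemma to the $q$th iterates of the two families, near $z$ with $p=z$ and near $\tilde z$ with $p=\tilde z$. For $\ee>0$ we obtain monotonic Abel functions $A_\ee$ and $\tilde A_\ee$ on fixed neighbourhoods of these points, and
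\[
\tilde A_\ee\circ h_\ee-A_\ee=P_\ee\circ A_\ee
\]
with $P_\ee$ continuous and of period one. Fix $x^-<z<x^+$ close to $z$. Define periodic functions $P^\pm$ in the same way for $\ee=0$, using the canonical Abel functions which vanish at $x^\pm$ and at $h_0(x^\pm)$.

By parts (b), (c) and (d) of the lemma, $A_\ee-A_\ee(x^\pm)$ converges locally uniformly to the canonical Abel function on the corresponding side of $z$, and likewise for $\tilde A_\ee$. Hence
\[
P_\ee(A_\ee(x^\pm)+t)-P_\ee(A_\ee(x^\pm))\to P^\pm(t)
\]
uniformly in $t$. The transit time $A_\ee(x^+)-A_\ee(x^-)$ is continuous in $\ee>0$ and unbounded as $\ee\to0$. So it takes any prescribed value $u$ modulo one along some sequence $\ee\to0$. It follows that
\[
P^+(t)=P^-(t+u)-P^-(u)\qquad\text{for all } t \text{ and } u.
\]
Averaging over $u$ gives $P^+=0$, and then $P^-=0$. So $h_0$ preserves the canonical Abel functions at $z$, and (c) is proved. \qed

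\section{Conclusion}
\label{sect:conc}

Extended normal forms are not special to the elementary bifurcations. At any fixed point of finite multiplicity, one coefficient for each possible periodic orbit is enough to describe all nearby maps. The description is exact up to a smooth change of coordinate on each basin, and up to a change of coordinate with uniformly small distortion on the whole neighbourhood. The functional moduli of the smooth theory rule out differentiability at all the periodic points at once, and for $n>n_*$ they rule out continuity in the parameters. They do not affect the Lipschitz bounds.

Two questions are not addressed here. We have not determined the best differentiability of $\nu$ and $a$ when $f$ has finitely many derivatives in $\mu$; results for the elementary cases are given in \cite{GS}. For $n\le n_*$ we have shown only that $h_\mu$ is continuous in $\mu$, and it would be useful to know whether it can be made Lipschitz in $\mu$ for smooth families.

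\appendix
\section{Conjugacies at a non-hyperbolic point}
\label{app}

\begin{proof}[Proof of Theorem~\ref{thm:parabolic}]
Write $s=s(r,m)$, and suppose first that $r$ is finite. By \eqref{eq:L}, a term of any degree $i\ge2m$ in $f-g$ can be removed, without changing lower terms, by conjugating $f$ with a map $x+ux^j$. So we may assume that $f-g=o(x^r)$.

It is enough to find, on each side of $0$, a $C^r$ conjugacy $h$ from $f^q$ to $g^q$ with
\begin{equation}\label{eq:goal}
(x\partial_x)^j(h-\id)=o(x^s),\qquad 0\le j\le r.
\end{equation}
Indeed, such an $h$ is $C^s$ up to $0$, with the $s$-jet of the identity. If $q=1$, the two sides fit together. If $q=2$, we use $h$ on the right and $g^{-1}\circ h\circ f$ on the left, which has the same $s$-jet.

Consider $x>0$. Passing to inverses if necessary, assume that $0$ attracts on this side. By Takens' theorem \cite{Takens}, $g^q=\Phi_Y^1$ for a vector field $Y=x^mv(x)$ with $v$ smooth and $v(0)<0$. Let $t=T(x)$ be a primitive of $1/Y$, so that $t$ is comparable to $x^{1-m}$. The operators $t\partial_t$ and $x\partial_x$ differ by the factor $TY/x$. This factor tends to $1/(1-m)$ and stays bounded under repeated application of $x\partial_x$.

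Put $E=f^q-g^q$. In the coordinate $t$ the map $f^q$ is $t\mapsto t+1+e(t)$, where
\[
e=T\circ f^q-T\circ g^q=E\int_0^1\frac{du}{Y(g^q+uE)}.
\]
Since $(x\partial_x)^jE=o(x^r)$ for $j\le r$, we obtain
\[
e^{(j)}(t)=o(t^{-\gamma-j}),\quad 0\le j\le r,\qquad\text{where } \gamma=\frac{r-m}{m-1}\ge1.
\]

Let $u_i(t)$ be the iterates of this map, for $t\ge t_0$ with $t_0$ large. Then $u_i\ge t+i/2$, so $\sum_i|e^{(l)}(u_i)|=o(t^{1-\gamma-l})$ for $1\le l\le r$. We claim that for $1\le j\le r$,
\begin{equation}\label{eq:claim}
\sup_i|u_i^{(j)}|=O(t^{1-j}),\qquad \sum_{i\ge0}|(e\circ u_i)^{(j)}|=o(t^{1-\gamma-j}).
\end{equation}
For $j=1$ this follows from $u_k'=\prod_{i<k}(1+e'(u_i))$. For $j\ge2$, Fa\`a di Bruno's formula and the inductive hypothesis give
\[
(e\circ u_i)^{(j)}=e'(u_i)\,u_i^{(j)}+\sum_{l=2}^je^{(l)}(u_i)\,O(t^{l-j}).
\]
Since $u_k=t+k+\sum_{i<k}e\circ u_i$, it follows that
\[
|u_k^{(j)}|\le\sum_{i<k}|(e\circ u_i)^{(j)}|\le o(t^{-\gamma})\max_{i<k}|u_i^{(j)}|+o(t^{1-\gamma-j}),
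\]
uniformly in $k$. This implies \eqref{eq:claim}, and the series converge locally uniformly.

So $\psi=\sum_{i\ge0}\big(e\circ u_i-e(u_i(t_0))\big)$ is $C^r$, with $\psi^{(j)}=o(t^{1-\gamma-j})$ for $j\ge1$. It satisfies $\psi-\psi\circ u_1=e$, and hence $t+\psi(t)$ conjugates $u_1$ to $t\mapsto t+1$. If $\gamma>1$, we add a constant to make $\psi=o(t^{1-\gamma})$. If $\gamma=1$, then $\psi=O(\log t)$. In both cases $\zeta(x)=x^{m-1}\psi(T(x))$ satisfies $(x\partial_x)^j\zeta=o(x^{s-1})$ for $j\le r$.

In the original coordinate the conjugacy is
\[
h(x)=\Phi_Y^{\psi(T(x))}(x)=xV(x,\zeta(x)),
\]
where $V$ is the smooth solution of $\partial_\zeta V=V^mv(xV)$ with $V(x,0)=1$. This gives \eqref{eq:goal}.

If $r=\infty$, Borel's lemma lets us assume that $f-g$ is flat. The conjugacy defined by $\psi=\sum_ie\circ u_i$ then satisfies \eqref{eq:goal} for every finite $r\ge2m$.
\end{proof}

The exponent $s$ cannot be increased. For $m=1$ this is clear, since a map which is $C^{r+1}$-conjugate to a polynomial is itself $C^{r+1}$. For $m\ge2$ and $2m\le r<\infty$, take the $C^r$ map $\id+F$ with $F=x^m+x|x|^{r-1/2}$. A $C^{s+1}$ conjugacy $h$ to a smooth map $\id+G$, with $h(0)=0$, would satisfy
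\[
F(x)\int_0^1h'(x+uF(x))\,du=G(h(x)).
\]
The integral is $C^s$ and non-zero, and $G(h(x))/x^m$ is $C^s$. So $F/x^m$ would be $C^s$, whereas $|F/x^m-1|=|x|^{s-1/2}$. For $r=2m-1$, Eynard-Bontemps and Navas \cite{EN} show that a $C^m$ conjugacy preserves the formal invariant, and that germs with the same formal invariant need not be $C^m$-conjugate.

\end{document}
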